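\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}

\title[Level curves of harmonic functions on surfaces]{A short proof of the isoperimetric inequality for level curves of harmonic functions on smooth and singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Adamowicz and Veronelli: on an annulus of nonpositive curvature, the length $L(t)$ of the level curves of a harmonic function with constant boundary values is logarithmically convex. Once the metric is rescaled so that all level curves have length one, one line of calculus expresses $(\ln L)''$ as the mean of a square minus a curvature term. This gives the inequality and its equality case together, with no regularity assumption on the boundary.

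The proof extends to Alexandrov surfaces. For such surfaces without cusps we also prove the converse conjectured by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The length of the level curves of the capacity potential of a planar ring is a logarithmically convex function of the level. Results of this kind, for the Laplacian and for quasilinear operators, are due to Longinetti~\cite{long}, Laurence~\cite{la} and Alessandrini~\cite{al}. They are called isoperimetric inequalities because equality singles out concentric circles. Adamowicz and Veronelli~\cite{av} carried the harmonic case over to smooth and singular surfaces of nonpositive curvature, and later treated nonlinear equations~\cite{av2}.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{av}. Let $\Om$ be an annulus in a Riemannian surface with Gaussian curvature $K$, and let $\Gamma_1,\Gamma_2$ be its boundary components. For $t_1<t_2$, let $u\in C(\overline\Om)$ solve
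\begin{equation}\label{DP}\tag{DP}
\begin{cases}
\Delta u=0 & \hbox{in } \Om,\\
u|_{\Gamma_1}=t_1, & u|_{\Gamma_2}=t_2,
\end{cases}
\end{equation}
and let $L(t)$ be the length of $\{u=t\}$. Theorem~2.6 in~\cite{av} asserts that $(\ln L)''\geq0$ if $K\leq 0$ in $\Om$, and describes the equality case. (We use the numbering of the arXiv version of April 2021.)

Three proofs of the inequality appear in~\cite{av}. The first excludes critical points by studying how level sets branch. It then computes $L'$ and $L''$ from the coarea, Bochner and Kato formulas, applies the Cauchy--Schwarz inequality, and refers to~\cite{long} for rigidity. The other two embed $\Om$ in a sphere and invoke the uniformization theorem and the mapping theorem for planar rings. One of them again computes $L'$ and $L''$ and applies Cauchy--Schwarz \cite[Appendix~A]{av}. The other, which is the shortest we know, quotes a convexity theorem for integral means of the type due to Hardy~\cite{ha} and F.~Riesz~\cite{ri}; see \cite[Remark~3.7]{av} and \cite[Theorem~3.5.7]{ag}. These two proofs do not address the equality case.

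In {\bf Section 2} we prove directly that, whatever the sign of $K$,
\begin{equation}\label{identity}
(\ln L)''(t)=\frac{1}{L(t)}\int_{\{u=t\}}\frac{|\nabla \psi|^2-K}{|\nabla u|^2}\,d\mathcal H^1,
\qquad \psi:=-\ln\big(L(u)\,|\nabla u|\big).
\end{equation}
The inequality and its equality case can both be read off from this formula. The idea is to divide the length element by $L(u)$ before differentiating. It then becomes a probability density on every level curve, so its Laplacian has mean zero, and this statement is exactly~\eqref{identity}. One can also recover~\eqref{identity} from \cite[Lemma~2.5]{av} by completing a square, but it is easier to prove than the formulas for $L'$ and $L''$ given there. Our proof uses only local isothermal coordinates, the maximum principle and the argument principle. It needs no uniformization theorem, no theorem on integral means, no Cauchy--Schwarz inequality and no planar rigidity result.

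The ingredients have classical sources. The conformal point of view is that of \cite[Appendix~A]{av} and goes back to Beckenbach--Rad\'o~\cite{br}. Lemma~\ref{lem-cyl} is the textbook argument for mapping a planar ring onto a circular one \cite[Chapter~6]{ah}, carried out on the surface with the given function $u$. Differentiating the total mass of a probability density twice is the usual way to derive the Fisher information identity. Our contribution is to use this normalization here, in Lemma~\ref{lem-key}, where it replaces all the remaining steps.

In {\bf Section 3} we deduce the corresponding result for surfaces with bounded integral curvature \cite[Theorem~3.2]{av}. We also prove its converse for surfaces without cusps, which was conjectured in \cite[Remark~3.4]{av}. The lengths of the boundary curves, which enter only the singular statement, are treated in Appendix~A. Section~2 does not depend on these later parts.

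\section{Isoperimetric inequality}

Let $(M^2,g)$ be a smooth Riemannian surface. By an \emph{annulus} we mean a domain $\Om\Subset M^2$ which is homeomorphic to $\Sph\times(0,1)$ and whose boundary has two components $\Gamma_1,\Gamma_2$. No regularity of the boundary is assumed. Isothermal coordinates make $\Om$ a Riemann surface, and the solution of~\eqref{DP} satisfies $t_1<u<t_2$ in $\Om$ by the maximum principle. We write $\nabla_0$ and $\Delta_0$ for the Euclidean gradient and Laplacian.

The first lemma says that $u$ and its conjugate are global coordinates.

\begin{lem}\label{lem-cyl}
Let $u$ solve~\eqref{DP} in an annulus $\Om$ and let $u^*$ be its multivalued harmonic conjugate. Then, for some $P>0$, the map $(u,u^*)$ is a conformal diffeomorphism of $\Om$ onto the flat cylinder $(t_1,t_2)\times\T$, where $\T=\R/P\Z$.
\end{lem}

\begin{proof}
Identify $\Om$ with $\Sph\times(0,1)$ so that $u\to t_1$ as $s\to0$ and $u\to t_2$ as $s\to1$. Orient $c_s=\Sph\times\{s\}$ as the boundary of $\Sph\times(0,s]$. Let $P$ be the period of $u^*$ along these loops, and choose $a>0$ so that $n:=aP/2\pi\in\{-1,0,1\}$. Then
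\[
F=e^{a(u+iu^*)}:\ \Om\longrightarrow A:=\{e^{at_1}<|w|<e^{at_2}\}
\]
is single-valued and holomorphic, and $F(c_s)$ winds $n$ times around $0$.

Fix $w\in A$. We have $|F|<|w|$ for $s$ near $0$ and $|F|>|w|$ for $s$ near $1$. So $F(c_s)$ winds around $w$ zero times in the first case and $n$ times in the second. By the argument principle, $F$ takes the value $w$ exactly $n$ times, counted with multiplicity. Since $F$ takes some value, $n=1$. Hence $F$ is a biholomorphism onto $A$, and $a^{-1}\log F$ is the required map.
\end{proof}

In the coordinates $(t,\theta)=(u,u^*)$ we have $g=e^{2\vp}(dt^2+d\theta^2)$ for a smooth function $\vp$, and
\begin{equation}\label{coord}
|\nabla u|=e^{-\vp},\qquad \Delta_0\vp=-Ke^{2\vp},\qquad L(t)=\int_\T e^{\vp(t,\theta)}\,d\theta.
\end{equation}
The next lemma contains the whole computation.

\begin{lem}\label{lem-key}
Let $\vp$ be smooth on $I\times\T$, where $I$ is an open interval. Set $L(t)=\int_\T e^{\vp}\,d\theta$ and $\psi=\vp-\ln L(t)$. Then
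\begin{equation}\label{key}
(\ln L)''=\int_\T\big(|\nabla_0\psi|^2+\Delta_0\vp\big)\,e^{\psi}\,d\theta.
\end{equation}
\end{lem}

\begin{proof}
We have $\int_\T e^\psi\,d\theta=1$ for every $t$, so $\partial_t^2e^\psi$ has integral zero over $\T$. By periodicity, so does $\partial_\theta^2e^\psi$. Therefore
\[
0=\int_\T\Delta_0 e^\psi\,d\theta=\int_\T\big(|\nabla_0\psi|^2+\Delta_0\vp-(\ln L)''\big)\,e^\psi\,d\theta.\qedhere
\]
\end{proof}

\begin{theorem}[Isoperimetric inequality]\label{thm-main}
Let $u$ solve~\eqref{DP} in an annulus $\Om\subset M^2$. Then $u$ has no critical points, $L$ is smooth, and~\eqref{identity} holds. If $K\leq0$ in $\Om$, then
\[
(\ln L)''(t)\geq0\quad\hbox{for all }t\in(t_1,t_2),
\]
and equality holds on $(t_1,t_2)$ if and only if $K\equiv0$ in $\Om$ and $|\nabla u|$ is constant on each level curve.

In that case $\Om$ is isometric to the region between two parallels of a flat cone or cylinder, and the level curves are the parallels. If, moreover, $\Om$ lies in a flat simply connected domain of $M^2$, then this region is a circular annulus in the plane and the level curves are its concentric circles.
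\end{theorem}

\begin{proof}
By~\eqref{coord}, $\nabla u\neq0$ and $L$ is smooth. Moreover, $e^\psi d\theta=d\mathcal H^1/L$ on the level curves and $|\nabla_0\psi|=|\nabla\psi|/|\nabla u|$, so~\eqref{key} is the same as~\eqref{identity}. If $K\leq0$, the integrand is nonnegative, which proves the inequality.

If equality holds on $(t_1,t_2)$, then $K\equiv 0$ and $\psi$ is constant, so $\vp=-\ln|\nabla u|$ depends only on $t$. Conversely, if $K\equiv0$ and $\vp=\vp(t)$, then $\vp''=0$. Thus
\[
g=c^2e^{2bt}(dt^2+d\theta^2),\qquad L(t)=cPe^{bt}
\]
for some $c>0$ and $b\in\R$, and $\ln L$ is affine. For $b=0$ this metric is a cylinder. For $b\neq0$ it equals $dr^2+r^2d(b\theta)^2$ with $r=ce^{bt}/|b|$, which is a cone of angle $|b|P$. Finally, a level curve has total geodesic curvature $\pm bP$. If it bounds a flat disc, the Gauss--Bonnet formula gives $|b|P=2\pi$.
\end{proof}

\begin{rem}
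In \cite[Theorem~2.6]{av} equality is said to hold if and only if $K\equiv0$, with $\Om$ then a planar circular annulus. That wording needs two qualifications, both reflected in Theorem~\ref{thm-main}. First, the identification with a planar annulus is in general only local, as noted in~\cite{av2}. Second, flatness alone does not give equality: by the theorem, equality fails for the planar ring between two non-concentric circles.
\end{rem}

\begin{rem}
If $K\leq\kappa$, then dropping the square in~\eqref{identity} gives the refined estimate of \cite[Proposition~2.9]{av}, namely $L\,(\ln L)''\geq-\kappa\int_{\{u=t\}}|\nabla u|^{-2}\,d\mathcal H^1$.
\end{rem}

The converse \cite[Theorem~2.8]{av} also has a short proof. As in~\cite{av}, we test the inequality on small coordinate circles, but we do not need to expand $L'$ and $L''$.

\begin{theorem}\label{thm-conv}
A surface $(M^2,g)$ has $K\leq0$ if and only if $(\ln L)''\geq0$ for every solution of~\eqref{DP} in every annulus with smooth boundary.
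\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm-main}. For the other, write $g=e^{2v}|dz|^2$ near a given point $z=0$. After a change of coordinate $z\mapsto z+\alpha z^2$ we may assume that $\nabla_0v(0)=0$. The mean of $e^v$ over $\{|z|=r\}$ is then
\[
m(r)=e^{v(0)}\big(1+\tfrac14\Delta_0v(0)\,r^2+o(r^2)\big).
\]
For $u=\ln|z|$ we have $L(t)=2\pi e^tm(e^t)$. Hence $\ln m(e^t)$ is convex near $-\infty$. Being bounded there, it is nondecreasing. Thus $\Delta_0v(0)\geq0$, that is, $K\leq 0$ at the given point.
\end{proof}

\section{Surfaces with bounded integral curvature}

Let $(S,d)$ be a surface with bounded integral curvature and curvature measure $\omega$. We assume that it has no cusps, i.e.\ $\omega(\{x\})<2\pi$ for all $x\in S$; this is automatic if $\omega\leq0$. As in~\cite{av}, problem~\eqref{DP} is posed by means of Reshetnyak's description of these surfaces~\cite{re,tr}. The surface $S$ carries a conformal structure, and $d$ is the length distance of a line element which in each isothermal chart has the form $e^\vp|dz|$. Here $\vp$ is a difference of two subharmonic functions, $e^\vp$ is locally integrable, and $\omega=-\Delta_0\vp$.

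Harmonic functions are those of the conformal structure, and $L(t)=\int_{\{u=t\}}e^\vp|dz|$ for $t_1<t<t_2$. If $\omega\leq0$, we may take $\vp$ subharmonic, since this changes it only on a polar set, which has zero length. We say that $\Om$ is a \emph{Jordan annulus} if $\overline\Om$ is a closed topological annulus with boundary curves $\Gamma_1,\Gamma_2$. In that case $L(t_i)\in(0,\infty]$ denotes the $d$-length of $\Gamma_i$.

\begin{theorem}\label{thm-bic}
Suppose that $\omega\leq0$, and let $u$ solve~\eqref{DP} in an annulus $\Om\subset S$. Then $\ln L$ is convex on $(t_1,t_2)$. If $\Om$ is a Jordan annulus, then $\ln L$ is convex on $[t_1,t_2]$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-cyl} involves only the conformal structure. Hence $L(t)=\int_\T e^\vp\,d\theta>0$ with $\vp$ subharmonic on the cylinder. We now regularize, as in~\cite{av}. On $I\times\T$ with $I\Subset(t_1,t_2)$, the radial mollifications $\vp_j$ of $\vp$ are smooth, subharmonic, and decrease to $\vp$. By~\eqref{key} the functions $\ln\int_\T e^{\vp_j}d\theta$ are convex, and by monotone convergence they tend to $\ln L$. This proves the first assertion. The endpoints are treated in Appendix~A.
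\end{proof}

The next result is the converse conjectured in \cite[Remark~3.4]{av}. The last step of its proof is the Montel--Rad\'o criterion for logarithmic subharmonicity~\cite{ra}, which we reprove for integrable functions.

\begin{theorem}\label{thm-bic-conv}
Let $(S,d)$ be a surface with bounded integral curvature and without cusps. Suppose that $\ln L:(t_1,t_2)\to(-\infty,\infty]$ is convex for every solution of~\eqref{DP} in every annulus with smooth boundary. Then $\omega\leq0$.
\end{theorem}

\begin{proof}
Fix an isothermal chart and set $f=e^\vp$. Let $p$ be a Lebesgue point of $f$ and let $m(r)$ be the mean of $f$ over $\{|z-p|=r\}$. Taking $u=\ln|z-p|$, we see that $\ln m(e^t)$ is convex as long as the disc of radius $e^t$ about $p$ lies in the chart. Since $\liminf_{r\to0}m(r)\leq f(p)<\infty$, this convex function is nondecreasing. Hence the mean $A_rf(p)$ of $f$ over the disc of radius $r$ is nondecreasing in $r$, and so $A_rf(p)\geq f(p)$. As $8r^{-2}(A_rf-f)\to\Delta_0f$ in the sense of distributions, we get $\Delta_0f\geq0$.

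This conclusion holds in every isothermal chart. Given $\alpha\in\C$, apply it in a local coordinate $\zeta$ with $d\zeta=e^{-\alpha z}dz$, in which the line element is $f|e^{\alpha z}|\,|d\zeta|$. By conformal invariance of subharmonicity, $\Delta_0(f|e^{\alpha z}|)\geq0$ also in the coordinate $z$.

Let $f_\ep=f*\rho_\ep>0$ be a standard mollification. The function $f_\ep|e^{\alpha z}|$ is the convolution of $f|e^{\alpha z}|$ with the nonnegative kernel $\rho_\ep|e^{\alpha z}|$, so it is subharmonic. This means that
\[
\Delta_0\ln f_\ep+\big|\nabla_0\ln f_\ep+\nabla_0\operatorname{Re}(\alpha z)\big|^2\geq0\quad\hbox{for all }\alpha\in\C.
\]
At any given point we can choose $\alpha$ so that the square vanishes. Hence $\Delta_0\ln f_\ep\geq0$. Finally, $\ln f_\ep\to\vp$ almost everywhere, and $\vp*\rho_\ep\leq\ln f_\ep\leq f_\ep$ by Jensen's inequality. Both bounds converge in $L^1_{loc}$, so $\ln f_\ep\to\vp$ in $L^1_{loc}$. Thus $\omega=-\Delta_0\vp\leq0$.
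\end{proof}

\section*{Appendix A: the endpoints in Theorem~\ref{thm-bic}}

On the cylinder, $\vp$ contains the logarithm of the derivative of a conformal map, and this need not extend semicontinuously to a rough boundary. We therefore approximate the boundary curve. Fix a smooth metric $h$ in the conformal class and write the line element as $\lambda\,ds_h$. Since $\omega\le 0$, the function $\lambda\geq0$ is upper semicontinuous and locally bounded.

By symmetry, it suffices to prove that $\limsup_{t\downarrow t_1}L(t)\leq\ell:=L(t_1)$, and we may assume that $\ell<\infty$. This will follow from the estimate
\begin{equation}\label{end}
L(t)\leq \ell^{\frac{\tau-t}{\tau-t_1}}\,L(\tau)^{\frac{t-t_1}{\tau-t_1}}\qquad\hbox{for }t_1<t<\tau<t_2.
\end{equation}

\emph{Step 1: smooth boundaries.} Suppose that both boundary curves of an annulus are smooth. Then the solution of~\eqref{DP} is smooth up to the boundary, and its gradient does not vanish there by Hopf's lemma. So the level curves converge to the boundary curves in $C^1$. By upper semicontinuity of $\lambda$ and the first part of Theorem~\ref{thm-bic}, $\ln L$ is convex on the closed interval, with endpoint values $\ln\int_{\Gamma_i}\lambda\,ds_h$.

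\emph{Step 2: approximation of $\Gamma_1$.} Fix $\tau$. By the Schoenflies theorem, $\Gamma_1$ has a neighbourhood $N\cong\Gamma_1\times(-1,1)$, disjoint from $\{u\geq\tau\}$, with $N\cap\Om=\Gamma_1\times(0,1)$. We claim that for $j\geq2$ there is a smooth Jordan curve $\sigma_j$, noncontractible in $N_j=\Gamma_1\times(-1/j,1/j)$, such that
\[
\int_{\sigma_j}\lambda\,ds_h<\ell+1/j.
\]
Indeed, take a fine partition of $\Gamma_1$ and join consecutive points by Lipschitz paths that almost realize the distance $d$. These paths have small diameter, so they form a loop homotopic to $\Gamma_1$ in $N_j$ which satisfies the strict inequality above. Since $\lambda$ is locally a decreasing limit of continuous functions, the inequality still holds with some continuous $\tilde\lambda\geq\lambda$ in place of $\lambda$. It then persists when we pass to a nearby inscribed $h$-geodesic polygon, put it in general position, extract a simple noncontractible subloop, and round off the corners.

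\emph{Step 3: convergence of the solutions.} Let $u_j$ be harmonic in the annulus between $\sigma_j$ and $\{u=\tau\}$, with boundary values $t_1$ and $\tau$. Extend $u$ and $u_j$ by $t_1$ to the rest of $W=N\cup\{u<\tau\}$; the extensions are continuous and subharmonic. By the maximum principle,
\[
\sup_W|u-u_j|\leq\max\Big\{\sup_{\sigma_j}(u-t_1),\ \sup_{\Gamma_1}(u_j-t_1)\Big\}.
\]
The first supremum tends to $0$ by continuity of $u$. For the second we use Beurling's estimate \cite[Chapter~3]{ah2}: if $0\leq w\leq1$ is continuous and subharmonic in the unit disc and vanishes on an arc joining $\{|z|\le\delta\}$ to the unit circle, then $w(0)\leq C\sqrt\delta$ with an absolute constant $C$. The curve $\sigma_j$ meets every fibre $\{x\}\times(-1/j,1/j)$. So its distance from the points of $\Gamma_1$ tends to $0$ uniformly, while its diameter stays bounded below. Apply the estimate to $(u_j-t_1)/(\tau-t_1)$ in isothermal discs of fixed size centred on $\Gamma_1$. It follows that $u_j\to u$ uniformly in $W$, and hence in $C^1_{loc}$ in $\{t_1<u<\tau\}$.

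\emph{Step 4: conclusion.} Let $L_j$ be the length function of $u_j$. By Step~1,
\[
L_j(t)\leq(\ell+1/j)^{\frac{\tau-t}{\tau-t_1}}\,L(\tau)^{\frac{t-t_1}{\tau-t_1}}\qquad\hbox{for }t_1<t<\tau.
\]
For continuous $\eta\geq0$ with compact support in $(t_1,\tau)$, the coarea formula and Step~3 give
\[
\int\eta L_j\,dt=\int_W\eta(u_j)\,|\nabla u_j|_h\,\lambda\,dA_h\ \longrightarrow\ \int_W\eta(u)\,|\nabla u|_h\,\lambda\,dA_h=\int\eta L\,dt.
\]
Since $L$ is continuous on $(t_1,t_2)$, estimate~\eqref{end} follows. \qed

\end{document}
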